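# Global weak solutions of two-dimensional quantum hydrodynamics for all finite-energy data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quantum hydrodynamic system on $\mathbb R^2$, with or without collisions and Poisson coupling, has global weak solutions for every datum $\sqrt{\rho_0}\in H^1$, $J_0/\sqrt{\rho_0}\in L^2$. The solutions satisfy the generalized irrotationality condition of Antonelli and Marcati. The datum need not come from a wave function, and nothing is assumed about its vacuum set or its vorticity. The solutions are continuous in the energy space for $t>0$, and their energy is $O(t^{-\alpha})$ as $t\to0$, for any prescribed $\alpha>1/2$. The threshold $1/2$ is sharp. Every nonzero datum has infinitely many such solutions.

## 1. Introduction

Write $J=\sqrt\rho\,\Lambda$ and $\mathbb K=\Lambda\otimes\Lambda+\nabla\sqrt\rho\otimes\nabla\sqrt\rho$. We study
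$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}J=0,\qquad \nabla V=-\frac{x}{2\pi|x|^2}*\rho,\\
&\partial_tJ+\operatorname{div}\big(\mathbb K+P(\rho)I\big)+\sigma\rho\nabla V+\gamma J=\tfrac14\nabla\Delta\rho
\end{aligned}\tag{1.1}
$$
on $\mathbb R^2$. Throughout, $\sigma\in\mathbb R$, $\gamma\ge0$, and $P\in C^1((0,\infty))$ satisfies $|P(s)|\le C(s+s^p)$ for some finite $p\ge4$. No sign is assumed for $P$ or $P'$. We have set $\hbar=1$ by rescaling time. The system of [2] has $\sigma,\gamma>0$ and a power-law pressure.

We use the definition of [2]. A *weak solution* on $[0,T)$ is a pair
$$\sqrt\rho\in L^2_{loc}([0,T);H^1_{loc}),\qquad\Lambda\in L^2_{loc}([0,T);L^2_{loc})$$
that satisfies (1.1) and the initial condition against test functions in $C_c^\infty([0,T)\times\mathbb R^2)$, together with the *generalized irrotationality condition*
$$
D:=\operatorname{curl}J-2\nabla\sqrt\rho\wedge\Lambda=0.\tag{1.2}
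$$
It has *finite energy* if, for almost every $t$,
$$
\tfrac12e(t)+\int f(\rho)\,dx-\frac\sigma{4\pi}\iint\rho(x)\rho(y)\log|x-y|\,dx\,dy\tag{1.3}
$$
is finite. Here $e(t)=\|\nabla\sqrt\rho\|_2^2+\|\Lambda\|_2^2$, and $f$ is the internal energy.

### Previous results

Antonelli and Marcati [1, 2] state global existence for data $\rho_0=|\psi_0|^2$, $J_0=\operatorname{Im}(\bar\psi_0\nabla\psi_0)$ with $\psi_0\in H^1$. In two dimensions they also assume finite entropy and $V(0)\in L^r$. The collisionless planar Schrödinger–Poisson system was solved in its energy space by Masaki [11]. Yu [16] treats isothermal pressure on the three-torus, again through wave functions.

Antonelli, Marcati and Zheng removed the wave-function hypothesis in one dimension [3]. In higher dimensions they treat special data that can be lifted to a wave function, such as planar data with point vacua and quantized vorticity [4]. For the collisional system on $\mathbb T^2$, Zheng [17] proves well-posedness for more regular irrotational data without vacuum, under a size condition and strong damping.

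Donatelli, Feireisl and Marcati [9] obtain infinitely many weak solutions for smooth periodic data, without imposing (1.2). For the incompressible Euler equations, convex integration now gives admissible solutions for all $L^2$ data [8]. To my knowledge, existence for (1.1)–(1.2) with general finite-energy data has been open.

### New results

**Theorem 1.** *Let $\sqrt{\rho_0}\in H^1(\mathbb R^2)$ with $\rho_0\not\equiv0$, and let $J_0=\sqrt{\rho_0}\Lambda_0$ with $\Lambda_0\in L^2(\mathbb R^2)$. Let $\frac12<\alpha<1$. Then (1.1)–(1.2) has a weak solution on $[0,\infty)$ with datum $(\rho_0,J_0)$ such that*
$$
(\sqrt\rho,\Lambda)\in C\big((0,\infty);H^1\times L^2\big),\qquad e(t)\le Ct^{-\alpha}\quad(0<t\le1).
$$
*Mass is conserved, and (1.2) holds at every $t>0$. For every $T>0$, infinitely many such solutions are distinct on $[0,T)$.*

*If $\rho_0\log(2+|x|)\in L^1$, the same holds for $\rho(t)$ at all times. For power-law pressures, (1.3) is then finite for every $t$.*

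**Theorem 2.** *There is a datum with $\sqrt{\rho_0}\in C_c^\infty$ and $\Lambda_0\in C_c$ with the following property. For every $\alpha<\frac12$, no weak solution satisfies $\|\sqrt\rho(t)\|_{H^1}^2+\|\Lambda(t)\|_2^2\le Ct^{-\alpha}$ for almost all small $t$.*

The logarithmic moment is exactly what is needed to define $V(0)$. Thus Theorem 1 contains the main theorem of [2], and it removes the wave-function hypothesis and the hypothesis $V(0)\in L^r$. We do not claim an energy inequality, even for wave-function data. For general data, Theorem 2 rules one out.

Two points about the arXiv version of [2] matter for this comparison.

* If $\rho_0\not\equiv0$, then $V(0,x)\to-\infty$ at infinity and $\nabla V\notin L^2$. So $V(0)\in L^r$, read literally, holds only for $\rho_0=0$. The electrostatic energy must be taken in the form (1.3), as in [2, Theorem 4.2].
* The collision step uses Lemma A.1 there. It asks for $\tilde\psi\in H^1$ with $|\tilde\psi|=|\psi|$ and $\tilde\Lambda$ arbitrarily close to $(1-\tau)\Lambda$. If $\psi=(x_1+ix_2)/|x|$ on $1<|x|<2$, any such $\tilde\psi$ has circulation in $2\pi\mathbb Z$ on almost every circle. Hence $\|\tilde\Lambda-(1-\tau)\Lambda\|_2^2\ge2\pi\tau^2\log2$ for $\tau\le\frac12$, and that step fails in the presence of vortices.

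Our proof does not use the Schrödinger equation. Section 3 develops a convex integration scheme compatible with (1.2), in which the density oscillates as well as the current. It applies whenever the Reynolds stress exceeds $\frac12|D|I$. Section 4 constructs such a subsolution for every datum.

The subsolution framework and the staggered grid come from De Lellis and Székelyhidi [7]. Our waves are localized on concentrated Mikado profiles [6, 13]. The vortex construction uses the odd-viscosity change of velocity of Wiegmann and Abanov [15], and exponentially small cores as in Cioranescu and Murat [5].

## 2. Two lemmas on stresses

All stresses are symmetric matrices. Put $\nabla^\perp=(-\partial_2,\partial_1)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Fix a radial $0\le\vartheta\in C_c^\infty(B_1)$ with integral one, and let $\vartheta_\delta=\delta^{-2}\vartheta(\cdot/\delta)$. For a square $Q$, the concentric dilate by $c$ is $cQ$. The Airy stress
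$$
\operatorname{Ai}\Phi=\begin{pmatrix}\partial_2^2\Phi&-\partial_1\partial_2\Phi\\-\partial_1\partial_2\Phi&\partial_1^2\Phi\end{pmatrix}
$$
is divergence free. Define
$$
\|f\|_*=\int\sup_{x_1}|f|\,dx_2+\int\sup_{x_2}|f|\,dx_1 .
$$
For compactly supported $f$ we have $\|f\|_*\le2\|\nabla f\|_1$. If $\kappa$ is radial and $f$ is supported in a square of side $L$, Hölder's inequality in each variable gives
$$
\|\kappa*f\|_*\le2L^{1-1/s}\|f\|_s\int\|\kappa(\cdot,x_2)\|_{L^{s'}(\mathbb R)}\,dx_2.\tag{2.1}
$$

**Lemma 3.** *Let $0\le f\in C_0(\mathbb R^2)$ and let $Q$ be a square of side $L$. There is a continuous divergence-free stress $\mathbb B$, supported in $3Q$, with*
$$
\int\mathbb B=0,\qquad\mathbb B\ge\big(f1_Q-CL^{-1}\|f\|_*1_{3Q}\big)I .
$$
*It depends continuously on $f$ in the uniform norm and vanishes if $f=0$.*

*Proof.* Take $Q=[0,L]^2$. Let $F_1''(x_1)=\sup_{x_2}f$ and $F_2''(x_2)=\sup_{x_1}f$, with $F_i(0)=F_i'(0)=0$. On $3Q$ we have $|F_i'|\le\|f\|_*$ and $|F_i|\le2L\|f\|_*$. Set $\mathbb B=\operatorname{Ai}(\zeta(F_1+F_2))$, where $\zeta\ge0$ is a cutoff at scale $L$, equal to one on $Q$ and supported in $3Q$. ∎

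For a continuous, sufficiently decaying function $F(x,y)$, define the Irving–Kirkwood stress [10]
$$
\mathbb T[F](\xi)=\int_0^1\!\!\int F\big(\xi+(1-\tau)h,\xi-\tau h\big)\,h\otimes h\,dh\,d\tau .
$$
For a test field $\zeta$ we have $\int\mathbb T[F]:\nabla\zeta=\iint F(x,y)\,(x-y)\cdot(\zeta(x)-\zeta(y))\,dx\,dy$. Therefore
$$
\operatorname{div}\mathbb T[F](\xi)=\int\big(F(\xi,y)+F(y,\xi)\big)(y-\xi)\,dy.\tag{2.2}
$$

**Lemma 4.** *On continuous decaying fields $G$ with $\int G=0$ and $\int x\wedge G=0$, there is a linear operator $\operatorname{div}^{-1}$, with symmetric values and $\operatorname{div}\operatorname{div}^{-1}G=G$, such that:*

1. *If $|G|\le\langle x\rangle^{-N}$ with $N>4$, then $|\operatorname{div}^{-1}G|\le C_N\langle x\rangle^{2-N}$.*
2. *If $G$ is supported in $B_1$, so is $\operatorname{div}^{-1}G$, and $\|\operatorname{div}^{-1}G\|_*\le C\|G\|_{3/2}$.*

*Proof.* Put $F(x,y)=-G(x)\cdot\nabla\vartheta(y)$ and
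$$\operatorname{div}^{-1}G=\mathbb T[F]+\vartheta\int x\otimes G\,dx .$$
This is symmetric, and its divergence is $G$ by (2.2).

In the integral defining $\mathbb T[F](\xi)$, write $y=\xi-\tau h\in B_1$ and $x=y+h$. For (1), the integral is at most $C\int\langle h\rangle^{-N}|h|^2dh$. If $|\xi|\ge2$, then $|x|\ge|\xi|/(2\tau)$. Changing variables from $h$ to $y$ then gives the bound $C\int_0^1\tau^{-4}|\xi|^2(|\xi|/\tau)^{-N}d\tau$.

For (2), $\xi$ lies on the segment $[x,y]$ and $|h|\le2$. Changing variables from $h$ to $x$ gives $|\mathbb T[F]|\le C(|x|^{-1}1_{B_2})*|G|$. Now apply (2.1) with $s=3/2$. ∎

## 3. From subsolutions to solutions

A *subsolution* is a triple $\Sigma=(\rho,J,R)$ on $(0,\infty)\times\mathbb R^2$ with the following properties:

* $\rho>0$ and $J$ are smooth, and $R$ is a continuous stress;
* (1.1) holds in distributions with $\mathbb K$ replaced by $\mathbb K+R$;
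* $\rho\in C((0,\infty);L^1\cap L^p)$ and $\operatorname{tr}(\mathbb K+R)\in C((0,\infty);L^1)$;
* at every point,
$$R>\tfrac12|D|\,I.\tag{3.1}$$

Put
$$U=(\nabla\sqrt\rho,\Lambda),\qquad\mathcal E(t)=\int\operatorname{tr}(\mathbb K+R)\,dx,\qquad\mathcal F(t)=\int\operatorname{tr}R\,dx .$$
Then $\|U\|_2^2=\mathcal E-\mathcal F$ and $\|D\|_1\le\mathcal F$. By generalized dominated convergence, $U$ is continuous in time in $L^2$, and $R$ is continuous in $L^1$. For two subsolutions define
$$
d(\tilde\Sigma,\Sigma)(t)=\|\tilde\rho-\rho\|_{L^1\cap L^p}+\|\tilde J-J\|_{H^{-2}}+\|\tilde U-U\|_{H^{-2}}+|\tilde{\mathcal E}-\mathcal E| .
$$

**Theorem 5.** *Let $(\bar\rho,\bar J,\bar R)$ be a subsolution and let $\varepsilon:(0,\infty)\to(0,1]$ be continuous. There is $(\sqrt\rho,\Lambda)\in C((0,\infty);H^1\times L^2)$ that solves (1.1) for $t>0$ and satisfies, at every $t>0$, both (1.2) and*
$$
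\|\rho-\bar\rho\|_{L^1\cap L^p}+\|J-\bar J\|_{H^{-2}}+|e-\bar{\mathcal E}|\le\varepsilon(t).
$$

We have $\rho\nabla V=\operatorname{div}\mathbb M$, where $\mathbb M=\frac12|\nabla V|^2I-\nabla V\otimes\nabla V$. All our density perturbations have the form $\Delta\phi$ with $\phi$ compactly supported. They change $\nabla V$ by $-\nabla\phi$, so they act locally.

A *perturbation of $\Sigma$ in a box* $\mathcal C\Subset(0,\infty)\times\mathbb R^2$ is a sequence of subsolutions $\tilde\Sigma$, each equal to $\Sigma$ outside a compact subset of the interior of $\mathcal C$, with $\sup_td(\tilde\Sigma,\Sigma)\to0$. Perturbations in non-overlapping boxes can be superposed. In this section all error terms are uniform in $t$.

### 3.1. Waves

**Lemma 6.** *Let $\mathbf e$ be a unit vector and $\beta\in C_c^\infty(\operatorname{int}\mathcal C)$. Suppose $R-\beta^2\mathbf e\otimes\mathbf e>\frac12|D|I$. Then there is a perturbation in $\mathcal C$ with $\tilde{\mathcal F}=\mathcal F-\int\beta^2dx+o(1)$.*

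*Proof.* Rotate coordinates so that $\mathbf e=\mathbf e_1$. Let $u=J/\rho$ and $g=\nabla\log\rho$. With $\mathbb S=\mathbb K+PI+\sigma\mathbb M+R$, the momentum equation is linear:
$$(\partial_t+\gamma)J+\operatorname{div}\mathbb S=\tfrac14\nabla\Delta\rho .$$

Given $\epsilon>0$, choose smooth $1$-periodic functions with $|\varphi|\le\hat\varphi$, $\int_0^1\varphi^2=1$ and $\int_0^1\hat\varphi\le\epsilon$. For large $\mu$ and $\lambda$, put
$$
b=2\sqrt\rho\,\beta\,\varphi(\mu x_2),\qquad\theta=\lambda x_1-\tfrac12\lambda^2t,
$$
$$
\phi=\lambda^{-3}b\cos\theta,\qquad\psi=\lambda^{-3}b\,\big(u_2\cos\theta-\tfrac12g_2\sin\theta\big).
$$
The following increments satisfy the continuity equation and the linear momentum equation exactly:
$$
\delta\rho=\Delta\phi,\qquad\delta J=-\nabla\phi_t+\nabla^\perp\partial_1\psi,
$$
$$
\delta\mathbb S=\big(\phi_{tt}+\gamma\phi_t+\tfrac14\Delta^2\phi\big)I-(\partial_t+\gamma)\begin{pmatrix}-2\partial_2\psi&\partial_1\psi\\\partial_1\psi&0\end{pmatrix}+\operatorname{Ai}(\lambda^{-2}\partial_1b\,\sin\theta).
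$$

Fix $\epsilon$ and $\mu$, and write $\simeq$ for equality up to a uniform $O(\lambda^{-1})$. Then
$$
\delta\rho\simeq0,\qquad\nabla\delta\rho\simeq b\sin\theta\,\mathbf e_1,\qquad\delta J\simeq-\tfrac12b\cos\theta\,\mathbf e_1 .
$$
The terms of order $\lambda$ in $\phi_{tt}+\frac14\Delta^2\phi$ cancel, leaving $\partial_1b\sin\theta$. Hence
$$
\begin{aligned}
&\delta\mathbb S_{11}\simeq\partial_1b\sin\theta,\qquad \delta\mathbb K_{11}\simeq\frac{b^2}{4\rho}-bu_1\cos\theta+\tfrac12bg_1\sin\theta,\\
&\delta\mathbb S_{12}\simeq\delta\mathbb K_{12}\simeq-\tfrac12bu_2\cos\theta+\tfrac14bg_2\sin\theta,\qquad\delta\mathbb S_{22}\simeq\delta\mathbb K_{22}\simeq0,\\
&\delta D\simeq\partial_1^3\psi-bu_2\sin\theta-\tfrac12bg_2\cos\theta\simeq0 .
\end{aligned}
$$
The increments of $P$ and $\mathbb M$ are also $\simeq0$. Therefore
$$
\delta R\simeq\big(a-\beta^2\varphi^2(\mu x_2)\big)\,\mathbf e_1\otimes\mathbf e_1,\qquad|a|\le C_1\zeta\,\hat\varphi(\mu x_2).
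$$
Here $\zeta\in C_c^\infty(\operatorname{int}\mathcal C;[0,1])$ equals one on $\operatorname{supp}\beta$. The constant $C_1$ is independent of $\epsilon,\mu,\lambda$, because $a$ involves no $x_2$-derivative of $b$.

Let $\Phi,\hat\Phi$ be periodic with $\Phi''=\varphi^2-1$ and $\hat\Phi''=\hat\varphi-\int_0^1\hat\varphi$. Add to the stress
$$\mu^{-2}\operatorname{Ai}\big(\beta^2\Phi(\mu x_2)+C_1\zeta\hat\Phi(\mu x_2)\big).$$
On $\mathcal C$ the result satisfies
$$
\tilde R\ge R-\beta^2\mathbf e_1\otimes\mathbf e_1-\big(C_1\epsilon+C_\epsilon\mu^{-1}+C_{\epsilon,\mu}\lambda^{-1}\big)I .
$$
So (3.1) holds if we choose $\epsilon$ small, then $\mu$ large, then $\lambda$ large.

As $\lambda\to\infty$, the increments $\delta J$ and $\delta U$ tend to zero in $H^{-2}$. Also $\int\operatorname{tr}\delta\mathbb S\to0$ and $\int\operatorname{tr}\delta\mathbb K\to\int\beta^2\varphi^2(\mu x_2)$. The last integral tends to $\int\beta^2$ as $\mu\to\infty$. A diagonal sequence proves the lemma. ∎

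### 3.2. Vortices

Waves leave $D$ essentially unchanged. To reduce $D$, we move vorticity into small cores where the density is lower. Put
$$v=J/\rho-\tfrac12\nabla^\perp\log\rho,\qquad\omega=D/\rho=\operatorname{curl}v+\tfrac12\Delta\log\rho .$$
Let $\mathsf S(Y)_{ij}=\frac12(\nabla^\perp_iY_j+\nabla_j^\perp Y_i)$, so that $\operatorname{div}\mathsf S(Y)=\frac12\nabla^\perp\operatorname{div}Y$. Let
$$\mathbb L(v)=v\otimes v-\mathsf S(v)+\tfrac12(\operatorname{curl}v)I .$$
Substituting $J=\rho v+\frac12\nabla^\perp\rho$ gives
$$
\mathbb K+\tfrac12DI=\rho\,\mathbb L(v)+\mathsf S(\rho v)+\tfrac14\Delta\rho\,I.\tag{3.2}
$$
So the equations for a subsolution are equivalent to $\partial_t\rho+\operatorname{div}(\rho v)=0$ and
$$
\partial_t(\rho v)+\gamma J+\operatorname{div}\big(\rho\,\mathbb L(v)+PI+\sigma\mathbb M+R-\tfrac12DI\big)=0.\tag{3.3}
$$

**Lemma 7.** *Let $\mathcal C$ be a closed cube of side $h$ on which $D>0$. Suppose that $v|_{\mathcal C}$ has a smooth extension whose flow maps are $2$-bi-Lipschitz during the time interval of $\mathcal C$. Then there is a perturbation in $\mathcal C$ with $\tilde{\mathcal F}\le\mathcal F+o(1)$ at all times, and*
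$$\tilde{\mathcal F}\le\mathcal F-c\,h^2\min_{\mathcal C}D+o(1)$$
*during the middle three quarters of that interval. The constant $c>0$ is absolute.*

The case $D<0$ follows by the reflection $x_2\mapsto-x_2$.

*Proof.* **The profile.** Multiply $\frac1{2\pi}\log|\cdot|*\vartheta_\delta$ by a fixed radial cutoff, and subtract a bounded multiple of $\vartheta_{1/2}$. For small $\delta$ this produces a radial $G_\delta\in C_c^\infty(B_{1/2})$ with
$$
\int G_\delta=0,\qquad\Delta G_\delta=\vartheta_\delta+g_\delta,\qquad|g_\delta|\le c_0^{-1},\qquad|\nabla^jG_\delta|\le\frac{C_j}{(|X|+\delta)^{j}}\quad(j\ge1).
$$
Here $c_0$ is absolute and $\int g_\delta=-1$. On $B_\delta$ we have $G_\delta=\frac1{2\pi}\log\delta+O(1)$.

Choose $\beta\in C_c^\infty(\operatorname{int}\mathcal C;[0,1])$ equal to one on $\frac34\mathcal C$. Fix $H$ with $Hc_0\min_{\mathcal C}\omega\ge2\pi$. For a trajectory $\xi(t)$ of $v$ and small $\epsilon$, set
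$$
X=\frac{x-\xi(t)}\epsilon,\qquad\delta=e^{-H/\epsilon^2},\qquad b(t)=c_0(\beta\omega)(t,\xi(t)),
$$
$$
q=\epsilon^2b(t)G_\delta(X),\qquad n=\rho\,(e^q-1).
$$
Until the last paragraph of the proof, norms are taken in $X$, and derivatives without a subscript are taken in $x$. Constants are uniform in $\epsilon$ and in the trajectory.

In the variables $(t,X)$, the material derivative $\mathrm D_t=\partial_t+v\cdot\nabla$ becomes $\partial_t+\hat v\cdot\nabla_X$. The field $\hat v=(v(t,\xi+\epsilon X)-v(t,\xi))/\epsilon$ has uniformly bounded derivatives and vanishes at $X=0$. Consequently, for each $i\geq 0$,
$$
|\nabla_X\mathrm D_t^iq|\le\frac{C\epsilon^2}{|X|+\delta},\qquad|\mathrm D_t^iq|\le C\epsilon^2\log\frac2{|X|+\delta}\le C\quad\text{on }B_1.
$$
It follows that
$$
\|\mathrm D_t^in\|_{W^{1,3/2}}=O(\epsilon^2),\qquad\|\mathrm D_t^i(n-\rho(t,\xi)q)\|_{L^1}=O(\epsilon^3).\tag{3.4}
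$$

**Density and current.** Let $\zeta\in C_c^\infty(B_1)$ equal one on $B_{2/3}$. Put $\phi=\epsilon^2\zeta(X)\Delta_X^{-1}n$, using the Newtonian potential. Then $\Delta\phi=n+n'$, where $n'$ is supported in $B_1\setminus B_{2/3}$.

Since $q$ is radial with mean zero, $\Delta_X^{-1}q$ vanishes on that annulus. By (3.4), $n'$ and all its $(t,X)$-derivatives are therefore $O(\epsilon^3)$. The commutator $[\Delta_X,\mathrm D_t]$ is a second-order spatial operator with uniformly smooth coefficients. Elliptic estimates and induction on $i$ give
$$\|\mathrm D_t^i\phi\|_{W^{3,3/2}}=O(\epsilon^4).$$

Define
$$
\tilde\rho=\rho+\Delta\phi,\qquad\tilde\rho\tilde v=\rho v-\nabla\partial_t\phi+\nabla^\perp\operatorname{curl}(\phi v),\qquad\tilde J=\tilde\rho\tilde v+\tfrac12\nabla^\perp\tilde\rho .
$$
The continuity equation holds exactly. On $\mathcal C$, the density $\tilde\rho=\rho e^q+n'$ stays in a fixed compact subset of $(0,\infty)$.

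Use the identity $(\nabla\otimes\nabla+\nabla^\perp\otimes\nabla^\perp)\phi=\Delta\phi\,I$. It shows that $W:=\tilde\rho(\tilde v-v)$ equals $-\nabla\mathrm D_t\phi$ plus terms linear in $\phi$ and $\nabla\phi$ with smooth coefficients. Hence
$$
\|W\|_\infty+\|W\|_{W^{2,3/2}}+\|\mathrm D_tW\|_{W^{2,3/2}}=O(\epsilon^3).\tag{3.5}
$$

**Stress.** Call a term *negligible* if it is supported in $B_1$ and its $\|\cdot\|_*$ norm tends to zero. By (3.4) and (3.5), the increments of $\rho$, $v$, $P$ and $\mathbb M$ are negligible. So is $\nabla(\tilde v-v)$, because
$$
|\nabla(W/\tilde\rho)|\le C\epsilon^{-1}|\nabla_XW|+C\epsilon^3\Big(1+\frac{\epsilon}{|X|+\delta}\Big)1_{B_1},
$$
and the right side has $\|\cdot\|_*$ norm $O(\epsilon^2+\epsilon^4|\log\delta|)=O(\epsilon^2)$.

The force $G=\partial_t(\tilde\rho\tilde v-\rho v)+\gamma(\tilde J-J)$ has zero integral and zero torque, by its expression in terms of $\phi$. Write $\tilde\rho\tilde v-\rho v=(n+n')v+W$ and $\partial_t=\mathrm D_t-\epsilon^{-1}v\cdot\nabla_X$. This gives $\|G\|_{3/2}=O(\epsilon)$. By Lemma 4, $G$ is the divergence of a negligible stress. Thus (3.3) holds for the new fields with a stress $\tilde R$ satisfying
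$$
\tilde R-\tfrac12\tilde DI=R-\tfrac12DI+\text{negligible}.\tag{3.6}
$$

Since $q$ and $n'$ have disjoint supports, $\log\tilde\rho=\log\rho+q+\log(1+n'/\rho)$. So on $B_1$,
$$
\tilde D=\tilde\rho\Big(\omega+\tfrac b2(\vartheta_\delta+g_\delta)+O(\epsilon)\Big)+\text{negligible}.\tag{3.7}
$$
The first term is positive, by the choice of $c_0$. Hence $|\tilde D|-\tilde D$ is negligible.

Apply Lemma 3, in the variable $X$ with $Q=[-1,1]^2$, to the sum of the absolute values of these negligible terms. Add the resulting stress to $\tilde R$. Then
$$\tilde R-\tfrac12|\tilde D|I\ge R-\tfrac12|D|I-o(1)I .$$
So (3.1) holds for small $\epsilon$. All changes lie in $|X|<5$, and they occur only when $(t,\xi(t))\in\operatorname{supp}\beta$.

By (3.2) and (3.6), the change of $\int\operatorname{tr}(\mathbb K+R)\,dX$ is $o(1)$. By (3.6) and (3.7),
$$
\int\operatorname{tr}(\tilde R-R)\,dX=\int(\tilde D-D)\,dX+o(1)=-\tfrac12b\,\rho(t,\xi)\big(1-e^{-Hb/2\pi}\big)+o(1).
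$$
The main term is nonpositive. It is at most $-\frac14c_0D(t,\xi)$ when $\beta(t,\xi)=1$.

**Many vortices.** Use all trajectories that pass through $20\epsilon\mathbb Z^2$ at the central time of $\mathcal C$. The tubes $|X|<5$ are disjoint, and $O(\epsilon^{-2})$ of them contribute. At each middle time, at least $ch^2\epsilon^{-2}$ trajectories lie in $\frac34\mathcal C$. Since $dx=\epsilon^2dX$, we obtain the claims on $\tilde{\mathcal F}$, and also $\tilde{\mathcal E}-\mathcal E=o(1)$. Each tube changes $(\rho,J,U)$ by $O(\epsilon^3)$ in $L^1(dx)$, and $\tilde\rho-\rho$ is uniformly bounded. Hence $d(\tilde\Sigma,\Sigma)\to0$. ∎

### 3.3. Proof of Theorem 5

We first prove the following claim, with an absolute $c\in(0,1)$. Given $\Sigma$ and $0<t_0\le t_1$, there are subsolutions $\tilde\Sigma$, equal to $\Sigma$ outside a fixed compact set, with
$$
\sup_td(\tilde\Sigma,\Sigma)\to0,\qquad\tilde{\mathcal F}\le(1-c)\mathcal F+o(1)\ \text{ on }[t_0,t_1].\tag{3.8}
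$$

Choose a square $S$ with $\int_S\operatorname{tr}R\ge\frac12\mathcal F$ on $[t_0,t_1]$. Divide it into a checkerboard of small mesh $h$. Stack cubes of side $h$ over each square to cover $[t_0,t_1]$, shifting the black stacks by $h/2$ in time. Let $R_*,D_*$ be the values at the centre of a cube $\mathcal C$.

* If $|D_*|\le\frac12\operatorname{tr}R_*$, the top eigenvalue of $R_*-\frac12|D_*|I$ is at least $\frac14\operatorname{tr}R_*$. Apply Lemma 6 in its eigendirection, with $\beta^2\le\frac18\operatorname{tr}R_*$ and equality on $\frac34\mathcal C$.
* Otherwise $|D|\ge\frac14\operatorname{tr}R_*$ on $\mathcal C$. Apply Lemma 7.

For small $h$, the hypotheses hold in every cube, by uniform continuity and (3.1). For Lemma 7, cut off $v$ and its reflected counterpart outside a fixed compact set before choosing $h$.

Each cube lowers $\mathcal F$ by at least $ch^2\operatorname{tr}R_*-o(1)$ during its middle times, and never raises it by more than $o(1)$. Every $t\in[t_0,t_1]$ is a middle time for all the stacks of one colour. Summing over that colour proves (3.8).

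Start from the given subsolution $\Sigma_0$. Use (3.8) to choose $\Sigma_n$ such that, for all $t$,
$$
d(\Sigma_n,\Sigma_{n-1})\le2^{-n}\varepsilon(t),\qquad|\langle U_n-U_{n-1},U_j\rangle_{L^2}|\le2^{-n}\quad(j<n),
$$
and such that $\mathcal F_n\le(1-c)\mathcal F_{n-1}+2^{-n}$ on $[1/n,n]$. The second condition can be met because each $U_j$ is smooth and the perturbations have fixed compact support.

Then $\mathcal F_n\to0$ locally uniformly. For $m>n$,
$$
\|U_m-U_n\|_2^2=\|U_m\|_2^2-\|U_n\|_2^2-2\langle U_m-U_n,U_n\rangle\le\mathcal F_n+3\cdot2^{-n}.
$$
So, locally uniformly in $t>0$, the pair $(\sqrt{\rho_n},\Lambda_n)$ converges in $H^1\times L^2$ and $\rho_n$ converges in $L^1\cap L^p$. In particular $\nabla V_n$ converges uniformly. Moreover $R_n,D_n\to0$ in $L^1$. Every term of (1.1) and (1.2) passes to the limit. ∎

## 4. A subsolution for every datum

**Proposition 8.** *Let $(\rho_0,J_0)$ and $\alpha$ be as in Theorem 1. For every sufficiently large $A$ there is a subsolution such that:*

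* *$(\rho,J)(t)\to(\rho_0,J_0)$ in distributions as $t\to0$;*
* *$\mathcal E(t)+\|\rho(t)\|_p^p\le C_At^{-\alpha}$ for $t\le1$;*
* *$\|\rho(t)\|_1=\|\rho_0\|_1$ and $\|\rho(t)\|_\infty\le C/(A^2t)$, with $C$ independent of $A$.*

We superpose expanding blobs. A blob first grows like $\sqrt t$ and later grows at an increasing speed. In the second phase its own pressure gives (3.1). In the first phase its stress has a negative part, which largely cancels against that of nearby blobs. Repulsive forces between blobs dominate the remainder.

Fix an integer $k\ge2$ with $\frac12+\frac1{2k}\le\alpha$, and let $N=3k+8$. We choose three large constants in order: an absolute constant $K$, then $A$, then a power of two $\Gamma\ge A^2$. Constants in $\lesssim$ and $\approx$ may depend on the datum, the equation, $k$ and $K$. A subscript $A$ allows dependence on $A$. **No constant in Steps 1–6 depends on $\Gamma$.**

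### Step 1. Labels and blobs

Let $d\mu=\rho_0\,dy$, $u_0=J_0/\rho_0$ and $g_0=\nabla\rho_0/\rho_0$. Then
$$w_0=1+\Gamma^2(|u_0|+|g_0|)\in L^2(\mu).$$
The centred maximal operator $\mathcal M$ of any Radon measure $\mu$ on $\mathbb R^2$ is bounded on $L^{4/3}(\mu)$, with an absolute bound $C_*$ [12, Theorem 2.19]. Following Rubio de Francia [14], set
$$w^{3/2}=\sum_{i\ge0}(2C_*)^{-i}\mathcal M^i(w_0^{3/2}).$$
Then $w_0\le w\in L^2(\mu)$. For $\mu$-almost every $y$ and all $s>0$,
$$
\int_{B_s(y)}w^{3/2}d\mu\le2C_*\,w(y)^{3/2}\mu(B_s(y)).\tag{4.1}
$$

A *label* is a pair $a=(y,\lambda)$ with $\lambda>w(y)$. Labels carry the measure
$$dm=3w(y)^3\lambda^{-4}\,d\lambda\,d\mu(y).$$
Its $y$-marginal is $\mu$. The conditional mean of $\lambda$ is $\frac32w(y)$, and $\int\lambda^2dm<\infty$. We discard $m$-null sets without comment.

Fix a smooth positive $h$ on $(0,\infty)$ with $h(s)=\sqrt s$ for $s\le\frac12$ and $h(s)=2s-\sqrt s$ for $s\ge1$. The blob with label $a$ has radius
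$$
r=r_a(t)=A\big(\lambda^{-1}h(\lambda^2t)+t^{3/2}\big)\approx A\big(\sqrt t+\lambda t+t^{3/2}\big).
$$
Let $\eta=c_N\langle z\rangle^{-N}$ have integral one. Put $\eta_1=\langle z\rangle^2\eta/(N-2)$, so that $\nabla\eta_1=-z\eta$, and let $c_1=\int\eta_1\le1$. For centres $X_a(t)$ to be chosen, put $z=(x-X_a)/r$ and
$$
\rho_a=r^{-2}\eta(z),\qquad J_a=\rho_a(\dot X_a+\dot rz),\qquad(\rho,J)=\int(\rho_a,J_a)\,dm .
$$
Each blob satisfies the continuity equation.

### Step 2. Selected squares

For a dyadic square $Q$, let $\nu_Q$ be the $\mu$-essential infimum of $w$ on $5Q$. It is $\infty$ if $\mu(5Q)=0$. For $\ell\in\{2^{-1},2^{-2},\dots\}$, call $Q$ *selected at level $\ell$* if, for some integer $j\ge0$, its side $L$ and $\nu=\nu_Q$ satisfy
$$
L=\Gamma2^j\ell,\qquad2^{-k(j+1)}<\nu\ell\le2^{-kj}.\tag{4.2}
$$
A square selected at several levels is counted once for each. Since $\nu\ge1$, we have $\nu L\le\Gamma$ and $L/\ell\le\Gamma\ell^{-1/k}$.

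For each selected $Q$ there is $\bar\rho>0$ such that
$$
\mu(5Q)\le C\bar\rho L^2,\qquad\|w\rho_0\|_{L^{6/5}(5Q)}\le C\bar\rho\,\nu L^{5/3},\qquad|5Q\setminus G_Q|\le C(\Gamma^{-2}+K^{-1})L^2.\tag{4.3}
$$
Here $C$ is absolute and $G_Q=\{y\in5Q:\rho_0\ge\bar\rho/2,\ w\le K\nu/2\}$.

To prove this, choose $y_*\in5Q$ where (4.1) holds and $w(y_*)\le2\nu$. Let $\bar\rho$ be the mean of $\rho_0$ on $B=B_{8L}(y_*)\supset5Q$. The Poincaré–Sobolev inequality and (4.1) give
$$
\|\rho_0-\bar\rho\|_{L^2(B)}\le C\int_B|\nabla\rho_0|\le C\Gamma^{-2}\int_Bw\,d\mu\le C\Gamma^{-2}\nu\bar\rho L^2\le C\Gamma^{-1}\bar\rho L .
$$
The second bound in (4.3) follows from $\|w\rho_0\|_{6/5}\le\|w\rho_0^{2/3}\|_{3/2}\|\rho_0\|_2^{1/3}$ on $B$. The third follows from Chebyshev's inequality.

Fix $\varphi\in C_c^\infty((\frac12,8);[0,1])$ equal to one on $[1,4]$. For selected $Q$ define
$$
\Omega_Q=\{(y,\lambda):y\in5Q,\ \lambda\le K\nu\},\qquad\kappa_Q(t)=\varphi(t/\ell^2)\,\nu\,\ell^{-3}(\ell/L)^{13/12}.
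$$
If $a\in\Omega_Q$, then $\nu\le\lambda\le K\nu$, so $\lambda\ell\approx2^{-kj}$. This gives the following *overlap property*: a label belongs to boundedly many $\Omega_Q$ with a given $\ell$, and to boundedly many with a given $j$.

Let $\kappa_a=\sum_{Q:\,a\in\Omega_Q}\kappa_Q$. For $a\in\Omega_Q$ and $t\in\operatorname{supp}\kappa_Q$ we have $r_a\approx A\ell$. Therefore
$$
\kappa_ar_a^2\lesssim\lambda t^{-1/2},\qquad\sum_{Q:\,a\in\Omega_Q}L\int\kappa_Q\,dt\lesssim\lambda\sum_{j\ge0}(\Gamma2^j)^{-1/12}\lesssim\Gamma^{-1/12}\lambda.\tag{4.4}
$$

### Step 3. Motion of the centres

Let $\bar X_Q$ be the $m$-average of $X_a$ over $\Omega_Q$, and let $E_a=\int\rho_a\nabla V\,dx$. We solve
$$
\begin{aligned}
&\ddot X_a+\gamma\dot X_a=-\sigma E_a+\sum_{Q:\,a\in\Omega_Q}\kappa_Q\,(X_a-\bar X_Q),\\
&X_a(0)=y,\qquad\dot X_a(0)=u_0(y)+\tfrac12c_1A^2g_0(y).
\end{aligned}\tag{4.5}
$$
Note that $|\dot X_a(0)|\le\lambda$. We use the Duhamel form of (4.5), with unknown the bounded measurable function $\dot X_a(t)/\lambda$ of $a$ and $t\in[0,T]$.

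We have $E_a=\int\mathcal K_{aa'}(X_a-X_{a'})\,dm(a')$, where $\mathcal K_{aa'}$ is the Coulomb field convolved with both blob profiles. It satisfies
$$|\nabla^i\mathcal K_{aa'}|\le C_i(r_a+r_{a'})^{-1-i}.$$
Hence $|E_a|\lesssim t^{-1/2}$. Since $(\lambda+\lambda')t\,(r_a+r_{a'})^{-2}\lesssim t^{-1/2}$, the term $E_a$ is Lipschitz in the unknown, with constant $\lesssim t^{-1/2}$.

The last term in (4.5) is affine in the unknown. If the unknown is bounded by $s$, then for $a\in\Omega_Q$ and $t\in\operatorname{supp}\kappa_Q$,
$$|X_a-\bar X_Q|\lesssim L+s\nu\ell^2\le(1+s)L .$$
By (4.4), this term contributes $\lesssim\Gamma^{-1/12}(1+s)$ to $\dot X_a/\lambda$, with Lipschitz constant $\lesssim\Gamma^{-1/12}$.

For large $\Gamma$, the Duhamel map is therefore a contraction in a supremum norm with weight $e^{-Ct}$. We obtain a global solution. Since all $\kappa_Q$ vanish for $t\ge2$, the same estimates give
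$$
|\dot X_a|\lesssim\lambda+\sqrt t,\qquad|X_a-y|\lesssim t(\lambda+\sqrt t)\lesssim r_a.\tag{4.6}
$$

On a compact interval of positive times, only finitely many levels are active. There $r_a$ is comparable to $\lambda$, and each time derivative of $r_a$ is $O(\lambda)$. So (4.5) is a smooth ODE for $(X_a-y)/\lambda$ in $L^\infty(m)$. Each time derivative of $X_a$ is then $O(\lambda)$, and differentiation under the integral shows that $\rho>0$ and $J$ are smooth.

By (4.6), $\rho_a(x)\lesssim r^{-2}\eta((x-y)/r)$. Group the labels by the dyadic size of $r$ and apply Hölder's inequality to each group. This gives
$$\|\rho(t)\|_\infty\le C_s\|\rho_0\|_s(A\sqrt t)^{-2/s}\qquad(1\le s<\infty).$$
The choices $s=1$ and $s=2(p-1)$ give the density bounds of Proposition 8, and also $|P(\rho)|\lesssim(1+t^{-1/2})\rho$. Since $r_a\gtrsim\sqrt t$, we have $|\nabla\log\rho|+|\nabla V|\lesssim t^{-1/2}$. Consequently, for some $C_0\lesssim1$,
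$$
\tfrac12|D|+|P(\rho)|\le|\operatorname{curl}J|+C_0t^{-1/2}|J|+C_0(1+t^{-1/2})\rho.\tag{4.7}
$$

### Step 4. The stress

The force $\sigma\rho_a(\nabla V-E_a)$ has zero integral. It has zero torque because $\rho_a$ is radial and $\nabla V$ is a gradient. By Lemma 4, it equals $\operatorname{div}\mathbb E_a$ with
$$|\mathbb E_a|\lesssim rt^{-1/2}\langle z\rangle^2\rho_a .$$
Define
$$
\mathbb S_a=\frac{J_a\otimes J_a}{\rho_a}+\tfrac14\nabla^2\rho_a+r(\ddot r+\gamma\dot r-\kappa_ar)\,r^{-2}\eta_1(z)I-\mathbb E_a .
$$
Using (4.5) and $\rho_az=-r\nabla_x(r^{-2}\eta_1(z))$, we find
$$
(\partial_t+\gamma)J_a+\operatorname{div}\mathbb S_a+\sigma\rho_a\nabla V-\tfrac14\nabla\Delta\rho_a=\rho_a\sum_{Q:\,a\in\Omega_Q}\kappa_Q\,(x-\bar X_Q).
$$
Set
$$
\varrho_Q=\int_{\Omega_Q}\rho_a\,dm,\qquad\mathbb T_Q=\frac{\kappa_Q}{2m(\Omega_Q)}\,\mathbb T[\varrho_Q(x)\varrho_Q(y)]\ge0 .
$$
By (2.2), $\operatorname{div}\mathbb T_Q=-\kappa_Q\varrho_Q\,(x-\bar X_Q)$. Hence the momentum equation holds with
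$$
R=\int\mathbb S_a\,dm-\mathbb K-P(\rho)I+\sum_Q\big(\mathbb T_Q+\varphi(t/\ell^2)\mathbb B_Q\big).\tag{4.8}
$$
The divergence-free stresses $\mathbb B_Q(x)$ will be chosen in Step 6.

### Step 5. A pointwise lower bound

For selected $Q$ put
$$
F_Q(x)=C_A\,\ell^{-3}\int_{5Q}\Big\langle\frac{x-y}\ell\Big\rangle^{-4}w\rho_0\,dy .
$$
We claim that, for a suitable $C_A$, at every $(t,x)$
$$
\int\mathbb S_a\,dm-\mathbb K-P(\rho)I-\tfrac12|D|I>-\sum_Q\varphi(t/\ell^2)F_Q1_Q\,I.\tag{4.9}
$$

Fix $(t,x)$. For a weight $0\le\theta\le1$ on labels, write $\rho[\theta]=\int\theta\rho_a(t,x)\,dm$. Define $J[\theta]$, $\nabla\rho[\theta]$, $\operatorname{curl}J[\theta]$ and $\mathbb S[\theta]$ in the same way. The weight is never differentiated. Put
$$
\mathbb K[\theta]=\frac{J[\theta]\otimes J[\theta]+\frac14\nabla\rho[\theta]\otimes\nabla\rho[\theta]}{\rho[\theta]},
$$
with value zero if $\rho[\theta]=0$, and
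$$
\mathcal R[\theta]=\mathbb S[\theta]-\mathbb K[\theta]-\Big(|\operatorname{curl}J[\theta]|+C_0t^{-1/2}|J[\theta]|+C_0(1+t^{-1/2})\rho[\theta]\Big)I .
$$
Let $\mathcal R_a$ be the same expression for a single blob. By Cauchy–Schwarz, $\mathbb K[\cdot]$ is subadditive, $\mathcal R[\cdot]$ is superadditive, and $\mathcal R[\theta]\ge\int\theta\mathcal R_a\,dm$. By (4.7), the left side of (4.9) is at least $\mathcal R[1]$.

Call a label *old* if $\lambda^2t\ge1$, and *young* otherwise. Let $Y$ be the set of young labels.

**(a) Old labels.** Put $\Theta=(\lambda+\sqrt t)(t^{-1/2}+t^{1/2})$. For an old label,
$$
r\approx At(\lambda+\sqrt t),\qquad0\le\dot r\le2A(\lambda+\sqrt t),\qquad\ddot r\ge\tfrac A4(t^{-3/2}+t^{-1/2}).
$$
So $r\ddot r\gtrsim A^2\Theta$, and the term $\gamma r\dot r$ is nonnegative.

The first two terms of $\mathbb S_a$, minus the tensor $\mathbb K$ of the blob, equal $\frac14\rho_a\nabla^2\log\rho_a=O(r^{-2}\rho_a)$. Also $|\operatorname{curl}J_a|\lesssim\rho_a|\dot X_a|/r$. By (4.4) and (4.6), these and all remaining terms of $\mathcal R_a$ are $\lesssim A\Theta\langle z\rangle^2\rho_a$. For large $A$ we obtain
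$$
\mathcal R_a\ge\lambda t^{-1/2}\rho_aI\qquad(a\text{ old}).\tag{4.10}
$$
Old labels always have positive measure. For $t\ge1$ all labels are old, and (4.9) follows.

**(b) Choice of a square.** Let $t<1$. Choose the level with $\ell\le\sqrt t<2\ell$, and put $Z=(x-y)/\sqrt t$. Let $Q_i$ be the dyadic square of side $\Gamma2^i\ell$ containing $x$.

Suppose some $i\ge0$ satisfies $\nu_{Q_i}\ell\le2^{-ki}$, and let $j$ be the largest. Then $Q=Q_j$ is selected, because $\nu_{Q_j}\ge\nu_{Q_{j+1}}$. Let $\chi(y)$ be a cutoff equal to one on $B_L(x)$, supported in $B_{2L}(x)\subset5Q$, with $|\nabla\chi|\lesssim1/L$. If there is no such $i$, let $\chi=0$ and $L=\Gamma\ell$. In that case no young label has $|x-y|\le L$.

In both cases, for $\mu$-almost every $y$ with $|x-y|>L$,
$$
|Z|\ge\Gamma/2,\qquad w(y)\sqrt t\ge|Z|^{-k}.\tag{4.11}
$$
Indeed, take the least $i$ with $|x-y|\le\Gamma2^i\ell$. Then $y\in5Q_i$, so $w(y)\ell>2^{-ki}$. Moreover $2^i\le4|Z|/\Gamma\le|Z|$.

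**(c) Distant young labels.** A young label has $r\approx A\sqrt t$ and $|X_a-y|\lesssim\lambda t\le\sqrt t$. Directly from the definitions,
$$|\mathcal R_a|\lesssim_At^{-2}\langle Z\rangle^{2-N}=t^{-2}\langle Z\rangle^{-3k-6}.$$

Suppose $y$ carries young labels and $|x-y|>L$. Consider the old labels at the same $y$ with $|Z|\le\lambda\sqrt t\le2|Z|$. By (4.11), their conditional mass is
$$\tfrac78\big(w\sqrt t/|Z|\big)^3\gtrsim|Z|^{-3k-3}.$$
For these labels $r\approx A|x-y|$, so $\lambda t^{-1/2}\rho_a(x)\gtrsim_At^{-2}|Z|^{-1}$. By (4.10), they contribute $\gtrsim_At^{-2}|Z|^{-3k-4}I$.

Since $|Z|\ge\Gamma/2$, for large $\Gamma$ half of this contribution dominates that of the young labels at $y$. Thus
$$
\mathcal R[1-\chi1_Y]>0.\tag{4.12}
$$

**(d) Nearby young labels.** Compare with the reference blob $(\rho_y^0,J_y^0)$ that has centre $y$ and radius $r_0=A\sqrt t$. Define $\mathbb S^0_y$ like $\mathbb S_a$, omitting the terms with $\gamma$, $\kappa_a$ and $\mathbb E_a$.

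For a young label and $i=0,1,2$ we have $|(t\partial_t)^i(r/r_0-1)|\lesssim\lambda\sqrt t$. Together with (4.4) and (4.6), this gives
$$
\begin{aligned}
&\sqrt t\,|1_Y\mathbb S_a-\mathbb S_y^0|+|1_YJ_a-J_y^0|+|1_Y\nabla\rho_a-\nabla\rho_y^0|\\
&\qquad+1_Y\big(\sqrt t\,|\operatorname{curl}J_a|+\rho_a\big)\lesssim_A\lambda\,t^{-1}\langle Z\rangle^{2-N}.
\end{aligned}\tag{4.13}
$$
This also holds for old labels. For them only the reference terms remain, and $\lambda\sqrt t\ge1$.

Put $f=\chi w\rho_0+|\nabla(\chi\rho_0)|$. Since $r_0\ddot r_0=-\dot r_0^2$, with $z=(x-y)/r_0$ we have
$$
\mathbb S_y^0=\frac{\dot r_0^2}{r_0^{2}}\,\nabla_z^2\Big(\frac{\langle z\rangle^2\eta_1}{N-4}\Big)+\tfrac14\nabla^2\rho_y^0 .
$$
Integrate by parts once in $y$ in the reference term, and integrate (4.13) in $\lambda$. We get
$$|\mathbb S[\chi1_Y]|\lesssim_At^{-3/2}\int\langle Z\rangle^{3-N}f\,dy .$$

For the quadratic term, take a smooth radial partition of unity $\sum_{i\ge0}\psi_i(Z)=1$ with $\langle Z\rangle\approx2^i$ on $\operatorname{supp}\psi_i$. Let $\theta_i=\chi1_Y\psi_i$. The fields $\psi_iJ_y^0$ and $\psi_i\nabla\rho_y^0$ are radial in $x-y$. They are therefore $y$-gradients of functions supported in $|Z|\lesssim2^i$ and of size $\lesssim_At^{-1}2^{i(2-N)}$. Integration by parts and (4.13) give
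$$
|J[\theta_i]|+|\nabla\rho[\theta_i]|\lesssim_At^{-1}2^{i(2-N)}\int_{|Z|\lesssim2^i}f\,dy .
$$
The left side is also $\lesssim_A2^it^{-1/2}\rho[\theta_i]$, since this holds blob by blob. Multiplying the two estimates, we obtain
$$|\mathbb K[\theta_i]|\lesssim_At^{-3/2}2^{i(3-N)}\int_{|Z|\lesssim2^i}f\,dy .$$
Sum over $i$, and use (4.13) for the curl and density terms. The result is
$$
\mathcal R[\chi1_Y]\ge-C_At^{-3/2}\int\langle Z\rangle^{3-N}f\,dy\ I .
$$

Finally $|\nabla\rho_0|\le w\rho_0$, and (4.11) gives $|\nabla\chi|\lesssim t^{-1/2}\le w|Z|^k$ wherever $\nabla\chi\ne0$. Hence $f\lesssim\langle Z\rangle^kw\rho_01_{5Q}$, and $\mathcal R[\chi1_Y]\ge-F_Q(x)I$. Since $x\in Q$ and $\varphi(t/\ell^2)=1$, this and (4.12) prove (4.9).

### Step 6. Absorbing the error

We first show that
$$
\mathbb T_Q\gtrsim_A\kappa_Q\bar\rho L^2I=\varphi(t/\ell^2)\,\bar\rho\,\nu\,\ell^{-1}(L/\ell)^{11/12}I\quad\text{on }3Q.\tag{4.14}
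$$
For $y\in G_Q$, at least $\frac78$ of the conditional label mass lies in $\Omega_Q$. On $\operatorname{supp}\kappa_Q$, these blobs have $r\approx A\ell$ and $|X_a-y|\lesssim\ell$. Hence $\varrho_Q\gtrsim_A\bar\rho\,g$, where $g=\vartheta_\ell*1_{G_Q}\in[0,1]$.

For $\xi\in3Q$ we have $\int_{B_{L/2}(\xi)}(1-g)\le|5Q\setminus G_Q|$. In the integral defining $\mathbb T$, restrict to $|h|\le L/2$ and $\frac13\le\tau\le\frac23$. Use $gg'\ge1-(1-g)-(1-g')$. With absolute constants, this gives
$$\mathbb T[g(x)g(y)](\xi)\ge\big(cL^4-CL^2|5Q\setminus G_Q|\big)I .$$
By (4.3), the right side is at least $\frac c2L^4I$ once $K$ and $\Gamma$ exceed absolute constants. This fixes $K$. Since $m(\Omega_Q)\le C\bar\rho L^2$, (4.14) follows.

Next, (2.1) with $s=6/5$ and (4.3) give
$$
L^{-1}\|F_Q\|_*\lesssim_A L^{-1}\cdot\ell^{-1}\ell^{-5/6}L^{1/6}\cdot\bar\rho\,\nu L^{5/3}=\bar\rho\,\nu\,\ell^{-1}(L/\ell)^{5/6}.
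$$
Let $\mathbb B_Q$ be given by Lemma 3 for $F_Q$ and $Q$. Since $(L/\ell)^{1/12}\ge\Gamma^{1/12}$, for large $\Gamma$ we obtain
$$
\mathbb T_Q+\varphi(t/\ell^2)\mathbb B_Q\ge\varphi(t/\ell^2)F_Q1_Q\,I\ge0 .
$$
With (4.8) and (4.9), this proves (3.1).

### Step 7. Continuity, energy and initial datum

All parameters are now fixed, and constants may depend on them.

On a compact interval of positive times, $|\mathbb S_a|\le C\lambda^2r^{-2}\langle z\rangle^{2-N}$. So $\int\mathbb S_a\,dm$ is continuous, both pointwise and in $L^1$.

On such an interval only finitely many sizes of squares occur, so the sum of the $\mathbb B_Q$ is locally finite. The uniform and $L^1$ norms of $\mathbb T_Q$ are at most $Cm(\Omega_Q)$. So is the $L^1$ norm of the nonnegative stress $\mathbb T_Q+\varphi(t/\ell^2)\mathbb B_Q$, because $\int\mathbb B_Q=0$. These bounds are summable by the overlap property. Hence $R$ is continuous and $\operatorname{tr}(\mathbb K+R)\in C((0,\infty);L^1)$. The density is continuous in $L^1$ and locally bounded in time in $L^\infty$. Thus $(\rho,J,R)$ is a subsolution.

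Let $t\le1$. From the formula for $r$, we have $|(r^2)'|+|(r^2)''|\le C\lambda^2$. Therefore
$$
\int\operatorname{tr}\mathbb S_a\,dx=|\dot X_a|^2+c_1\big((r^2)''+\gamma(r^2)'-2\kappa_ar^2\big)-\int\operatorname{tr}\mathbb E_a\,dx\le C\lambda^2 .
$$
Also $\int|P(\rho)|\le Ct^{-1/2}$. Using $L/\ell\le\Gamma\ell^{-1/k}$,
$$
\int\operatorname{tr}\mathbb T_Q\,dx=\kappa_Q\int\varrho_Q|x-\bar X_Q|^2dx\le C\kappa_QL^2m(\Omega_Q)\le C\ell^{-1-1/k}\int_{\Omega_Q}\lambda\,dm .
$$
Only levels with $\ell\approx\sqrt t$ contribute. By the overlap property,
$$\mathcal E(t)\le Ct^{-1/2-1/(2k)}\le Ct^{-\alpha}.$$

For each label, as $t\to0$, we have $X_a\to y$, $\dot X_a\to\dot X_a(0)$, $r\to0$ and $r\dot r\to A^2/2$. In particular $\rho(t)\to\rho_0$ in distributions. For a test field $\zeta$,
$$
\int J_a\cdot\zeta\,dx=\int\big(\eta(z)\,\dot X_a\cdot\zeta(X_a+rz)+r\dot r\,\eta_1(z)\operatorname{div}\zeta(X_a+rz)\big)\,dz .
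$$
This is bounded by $C\lambda^2$. By dominated convergence and (4.5),
$$
\int J(t)\cdot\zeta\,dx\to\int\Big(J_0\cdot\zeta+\tfrac12c_1A^2\big(\nabla\rho_0\cdot\zeta+\rho_0\operatorname{div}\zeta\big)\Big)dy=\int J_0\cdot\zeta\,dy .
$$
Proposition 8 is proved. ∎

## 5. Proofs of the main theorems

**Proof of Theorem 1.** Apply Theorem 5 to the subsolution of Proposition 8, with $\varepsilon(t)=\min(t,1/A)$. The resulting pair solves (1.1)–(1.2) for $t>0$. It has the stated continuity and energy bound, and $(\rho,J)(t)\to(\rho_0,J_0)$ in distributions.

For $t\le1$, the norm $\|\rho(t)\|_1$ is bounded and $\|\rho(t)\|_p^p\le Ct^{-\alpha}$. Also $\|\nabla V\|_\infty\le C\|\rho\|_{L^1\cap L^p}$. Hence $J$, $\mathbb K$, $P(\rho)$ and $\rho\nabla V$ belong to $L^1((0,T)\times\mathbb R^2)$ for every $T$. Write the weak formulation on $[s,\infty)$ and let $s\to0$. This gives the weak formulation with the initial datum.

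Since $J\in L^1_tL^1_x$, mass is conserved. Testing the continuity equation with truncations of $\log(2+|x|)$ shows that the logarithmic moment grows by at most $\int_0^t\|J\|_1$. When this moment is finite, so is the interaction energy, because $\rho(t)\in L^1\cap L^2$. A power-law internal energy is finite by Sobolev embedding.

Finally, for each fixed $t>0$, the norm $\|\rho(t)\|_p$ is positive and tends to zero as $A\to\infty$. So infinitely many of these solutions are distinct on any $[0,T)$. ∎

**Proof of Theorem 2.** Take a real $0\not\equiv\chi\in C_c^\infty$, and take $\sqrt{\rho_0}\in C_c^\infty$ equal to one on $\operatorname{supp}\chi$. Put
$$
J_0=\Lambda_0=\chi\,\mathbf e_2\sum_{j\ge1}j^{-2}\cos(2^jx_1).
$$
Suppose a weak solution satisfies the stated bound. We may assume $0\le\alpha<\frac12$. Then $J\in L^1_tL^1_x$ near $t=0$, so mass is conserved there.

For $\lambda=2^n$, let $\Psi=\lambda^{-1}\chi\sin(\lambda x_1)$ and $\zeta=\nabla^\perp\Psi$. By (1.2), for almost every small $t$,
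$$
\Big|\int J(t)\cdot\zeta\Big|=2\Big|\int\Psi\,\nabla\sqrt\rho\wedge\Lambda\Big|\le C\lambda^{-1}t^{-\alpha}.
$$
Now test the momentum equation with $\zeta$. The pressure and the term $\nabla\Delta\rho$ drop out because $\operatorname{div}\zeta=0$. Symmetrizing the Coulomb kernel gives $|\int\rho\nabla V\cdot\zeta|\le C\|\rho\|_1^2\|\nabla\zeta\|_\infty$. Hence
$$
\Big|\int(J(t)-J_0)\cdot\zeta\Big|\le C\lambda t^{1-\alpha}.
$$
Choose $t\in(\lambda^{-2},2\lambda^{-2})$ at which both estimates hold. Then $|\int J_0\cdot\zeta|\le C2^{-n(1-2\alpha)}$. On the other hand,
$$\int J_0\cdot\zeta=\frac1{2n^2}\int\chi^2+O(2^{-n}).$$
These are incompatible for large $n$. ∎
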